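\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\br}[1]{{\langle #1 \rangle}}
\newcommand{\ct}[2]{\mbox{$#1\,(#2)$}}

\begin{document}

\title[Face numbers of generalized cluster complexes]
{Face numbers of generalized cluster complexes\\[.1in]
and M\"obius inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Fomin--Reading formulas for the face
numbers of the generalized cluster complex of a finite root system.
A bilinear form yields the recurrence for these numbers, and
differentiation in the parameter~$m$ shows that a sum of characteristic
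polynomials solves it. Neither step depends on the type. The explicit
formulas then reduce to counting solutions of one linear equation.
The proof uses no polygon models, no noncrossing partitions, and no
computer.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the first part of this paper
(Sections~\ref{sec:gcc}--\ref{sec:proof-uniform}), we count the faces
of the generalized cluster complex $\Delta^m(\Phi)$ by an argument that
treats all finite root systems~$\Phi$ alike. In the second part
(Section~\ref{sec:proof-main}), we evaluate the answer by hand. The
outcome is the main enumerative theorem of S.~Fomin and N.~Reading
\cite[Theorem~8.5]{FR}, for all~$m$, all dimensions, and all types,
with its tables of exceptional factors. It is stated below as
Theorem~\ref{th:main}.

The proof in~\cite{FR} uses the classification twice. The recurrence
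for the face numbers depends on a restriction theorem, which is
obtained from polygon models in the classical types and by computer in
the exceptional ones. The recurrence is then solved by computer in the
exceptional types, while the classical types require bijections of
J.~H.~Przytycki and A.~S.~Sikora~\cite{PS}, of E.~Tzanaki~\cite{Tz1},
and a further bijection in type~$D_n$. C.~Krattenthaler~\cite{Kr}
refined the enumeration, also type by type.

The closest earlier work is that of T.~Douvropoulos and
M.~Josuat-Verg\`es. In~\cite{DJV1}, they express refined face numbers
through characteristic polynomials, by way of parking spaces and chains
of noncrossing partitions; one input is checked case by case. Their
extended abstract~\cite{DJV2} gives a type-independent enumeration of
both the chains and the faces, by matching a family of combinatorial
recursions with algebraic counterparts. Such an approach to the
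Fomin--Reading recurrence had been proposed by G.~Chapuy and
Douvropoulos \cite[Section~5]{CD}. Our uniform formula
(Theorem~\ref{th:uniform}) and the plan of matching recursions
therefore belong to these authors. We also claim no priority for the
statement of Proposition~\ref{prop:lines}, which is an algebraic form
of a recursion in~\cite{DJV1}, and we have not made a line-by-line
comparison with~\cite{DJV2}.

What we offer is a short route from the definition of the complex to
the final tables. Only one recursion is needed, and its algebraic
counterpart is proved directly in the intersection lattice: the two
sides satisfy the same triangular system of differential equations
in~$m$, and they agree at $m=0$ because a simplicial cone of
dimension~$k$ has $k$ edges. We do not need factorizations of Coxeter
elements, parking spaces, determinant expansions of the $W$-Laplacian,
or the freeness and tabulated exponents of restricted arrangements.

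We assume textbook material on reflection groups~\cite{Hu} and on
M\"obius functions and hyperplane arrangements~\cite{OT,EC1}; the
results used are stated where they are needed. Only definitions are
taken from~\cite{FR,FZ}.

Section~\ref{sec:gcc} defines $\Delta^m(\Phi)$ and states its
structural properties, which are proved in
Section~\ref{sec:proof-structure}. Section~\ref{sec:faces} contains the
recurrence and the two formulas for the face numbers. These formulas
are proved in Sections~\ref{sec:proof-uniform}
and~\ref{sec:proof-main}.

\section{Generalized cluster complexes}
\label{sec:gcc}

Let $\Phi$ be a finite root system, possibly non-crystallographic,
spanning an $n$-dimensional Euclidean space~$V$. Write $W$ for its
reflection group, $\Phi_{>0}$ for the positive roots, and $\alpha_i$
and $s_i$ ($i\in I$) for the simple roots and reflections. The
coefficient of $\alpha_i$ in $x\in V$ is denoted by~$[x]_i$, and
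$\Phi_\br{i}$ is the subsystem of roots with $[\beta]_i=0$. The lengths
of the roots play no role in the definitions below, so until
Section~\ref{sec:proof-main} we take $(\alpha,\alpha)=2$ for
all~$\alpha\in\Phi$.

Suppose that $\Phi$ is irreducible, with Coxeter number~$h$. Choose a
bipartition $I=I_+\sqcup I_-$ of the Coxeter diagram, and put
$c_\pm=\prod_{i\in I_\pm}s_i$. On the set
$\Phi_{\ge-1}=\Phi_{>0}\cup\{-\alpha_i:i\in I\}$, let $\tau_\pm$ be the
involution that fixes $-\alpha_i$ for $i\in I_\mp$ and agrees with
$c_\pm$ elsewhere. Set $R=\tau_-\tau_+$. \emph{Compatibility} in the
sense of Fomin and A.~Zelevinsky~\cite{FZ} is the symmetric
$R$-invariant relation $\sim$ between distinct elements of
$\Phi_{\ge-1}$ for which
\[
-\alpha_i\sim\beta\quad\Longleftrightarrow\quad[\beta]_i=0.
\]
Let $d(\beta)$ be the least $d\ge0$ with $R^d(\beta)$ negative; it
exists by Lemma~\ref{lem:orbits} below.

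\begin{definition}[{\cite[Section~3]{FR}}]
\label{def:gcc}
Let $m\ge0$. The vertices of $\Delta^m(\Phi)$ are the colored roots
$\alpha^k$, with $\alpha\in\Phi_{>0}$ and $1\le k\le m$, and the roots
$-\alpha_i$, which have color~$1$. For $k\ge l$, distinct vertices
$\alpha^k$ and $\beta^l$ are \emph{compatible} (in either order) if
\[
\begin{cases}
R(\alpha)\sim\beta & \text{when $k>l$ and $d(\alpha)\le d(\beta)$;}\\
\alpha\sim\beta & \text{otherwise.}
\end{cases}
\]
The faces are the sets of pairwise compatible vertices. For
reducible~$\Phi$, the complex $\Delta^m(\Phi)$ is the join of the
complexes of the irreducible components.
\end{definition}

For $m\ge1$, define a permutation $R_m$ of the vertices by
$R_m(\alpha^k)=\alpha^{k+1}$ if $\alpha$ is positive and $k<m$, and
$R_m(\alpha^k)=R(\alpha)^1$ otherwise. We need three properties of
these objects, first established in \cite[Sections~3, 6, 7]{FR}.

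\begin{theorem}
\label{th:structure}
Let $\Phi$ be irreducible and $m\ge1$.
\begin{itemize}
\item[(i)] In each $R_m$-orbit, the proportion of negative simple roots
is $2/(mh+2)$.
\item[(ii)] The link of $-\alpha_i$ in $\Delta^m(\Phi)$ is
$\Delta^m(\Phi_\br{i})$.
\item[(iii)] The map $R_m$ is an automorphism of $\Delta^m(\Phi)$.
\end{itemize}
\end{theorem}

\section{Proof of Theorem~\ref{th:structure}}
\label{sec:proof-structure}

Let $c=c_-c_+$, and define positive roots $\gamma_i$ and $\delta_i$ by
\[
(\gamma_i,\delta_i)=
\begin{cases}
(\alpha_i,\ c_-\alpha_i) & \text{if $i\in I_+$;}\\
(c_+\alpha_i,\ \alpha_i) & \text{if $i\in I_-$.}
\end{cases}
\]
The only positive roots made negative by $c_\pm$ are the $\alpha_i$
with $i\in I_\pm$. Hence the only ones made negative by $c$ are
the~$\gamma_i$. The definition of $R$ gives
\begin{equation}
\label{eq:R}
R(\gamma_i)=-\alpha_i,\qquad R(-\alpha_i)=\delta_i=-c\gamma_i,\qquad
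R(\beta)=c\beta\ \text{ for all other $\beta$.}
\end{equation}

The following lemma goes back to R.~Steinberg~\cite{St}; see
also~\cite{FZ}.

\begin{lemma}
\label{lem:orbits}
Each $R$-orbit contains $h/2$ times as many positive roots as negative
ones. In particular, $|\Phi_{>0}|=nh/2$.
\end{lemma}

\begin{proof}
This is clear for $n=1$. For $n\ge2$, the element $c$ has order $h$ and
acts as a rotation through $2\pi/h$ on a plane containing a vector
$\rho$ of the open fundamental chamber \cite[Section~3.17]{Hu}. For any
root~$\beta$, the nonzero numbers $(c^j\beta,\rho)$ thus have the form
$A\cos(\theta+2\pi j/h)$, and pass from positive to negative once per
period. So every $c$-orbit in $\Phi$ has $h$ elements and contains
exactly one~$\gamma_i$.

Let $\Omega$ be the set of positive roots in an $R$-orbit with $s$
negative roots. By~\eqref{eq:R}, the set $\Omega\cup-\Omega$ is
$c$-stable and contains exactly $s$ of the~$\gamma_i$. Therefore
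$2|\Omega|=sh$.
\end{proof}

We next describe compatibility by means of the bilinear form
\[
E(x,y)=\sum_{i\in I}[x]_i[y]_i
+\sum_{i\in I_-,\ j\in I_+}(\alpha_i,\alpha_j)\,[x]_i[y]_j .
\]
In the simply-laced case this is the Euler form of a bipartite quiver,
and Lemma~\ref{lem:criterion} is a numerical version of the
descriptions of $\Delta^m(\Phi)$ by H.~Thomas~\cite{Th} and
B.~Zhu~\cite{Zh}. Another uniform description is due to
Tzanaki~\cite{Tz2}.

Substituting
$c_\pm\alpha_i=\alpha_i-\sum_{j\in I_\pm}(\alpha_i,\alpha_j)\alpha_j$
for $i\in I_\mp$, we find that
\begin{equation}
\label{eq:dual}
E(\gamma_i,y)=[y]_i=E(y,\delta_i).
\end{equation}
In particular, the $\gamma_i$ form a basis of~$V$. Since
$\delta_i=-c\gamma_i$, it follows that
\begin{equation}
\label{eq:serre}
E(x,y)=-E(y,cx)=E(cx,cy).
\end{equation}

\begin{lemma}
\label{lem:criterion}
Two distinct vertices of $\Delta^m(\Phi)$ are compatible exactly when
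the corresponding condition below holds:
\begin{itemize}
\item[(a)] for $-\alpha_i$ and $\beta^l$: \ $[\beta]_i=0$;
\item[(b)] for positive $\alpha^k$ and $\beta^l$ with $k>l$: \
$E(\alpha,\beta)=0$;
\item[(c)] for positive $\alpha^k$ and $\beta^k$: \
$E(\alpha,\beta)\ge0$ and $E(\beta,\alpha)\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
In case~(a), the second line of Definition~\ref{def:gcc} applies. In
cases (b) and~(c), applying $R$ to both $\alpha$ and $\beta$ changes
neither compatibility nor~$E$, as long as both roots stay positive. So
we may assume that one of them is some~$\gamma_i$.

(b) If $\alpha=\gamma_i$, then $d(\alpha)=1\le d(\beta)$, and
compatibility means $-\alpha_i\sim\beta$, that is,
$0=[\beta]_i=E(\alpha,\beta)$. Otherwise $\beta=\gamma_i$ and
$d(\alpha)>d(\beta)$. Compatibility then means $c\alpha\sim-\alpha_i$,
that is, $0=[c\alpha]_i=E(\beta,c\alpha)=-E(\alpha,\beta)$.

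(c) Say $\alpha=\gamma_i$. Then $E(\alpha,\beta)=[\beta]_i\ge0$ and
$E(\beta,\alpha)=-[c\beta]_i$, while compatibility means
$-\alpha_i\sim R(\beta)$. If $\beta=\gamma_j$, then $c\beta$ is
negative and $R(\beta)=-\alpha_j$, so both conditions hold. Otherwise
$R(\beta)=c\beta$ is positive, and both say that $[c\beta]_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:structure}]
An $R_m$-orbit is an $R$-orbit in which each positive root is repeated
in $m$ colors, so (i) follows from Lemma~\ref{lem:orbits}.

Give each component of $\Phi_\br{i}$ the induced bipartition. The form
$E$ restricts to the form of each component, and vanishes between
different components. So (ii) follows from Lemma~\ref{lem:criterion}.

For (iii), call a vertex $\beta^l$ \emph{low} if $\beta$ is positive
and $l<m$. On two low vertices, $R_m$ preserves the roots and the order
of the colors. For two vertices that are not low, compatibility is
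given by $\sim$ both before and after applying~$R_m$. Finally, pair a
low vertex $\beta^l$ with a vertex $v$ that is not low.
Lemma~\ref{lem:criterion} gives the following conditions:
\[
\begin{array}{l|l|l}
v & \text{before} & \text{after}\\ \hline
\gamma_i^m & E(\gamma_i,\beta)=0 & [\beta]_i=0\\
-\alpha_i & [\beta]_i=0 & E(\beta,\delta_i)=0\\
\text{any other }\alpha^m & E(\alpha,\beta)=0 & E(\beta,c\alpha)=0
\end{array}
\]
In each row they are equivalent, by \eqref{eq:dual}
and~\eqref{eq:serre}.
\end{proof}

\section{Face numbers}
\label{sec:faces}

Write $f_k(\Phi,m)$ for the number of faces of $\Delta^m(\Phi)$ with
$k$ vertices. The next proposition and its double-counting proof come
from \cite{FR,FZ}.

\begin{proposition}
\label{prop:recur}
For irreducible $\Phi$ and $k\ge1$,
\begin{align}
\label{eq:recur}
k\,f_k(\Phi,m)&=\frac{mh+2}{2}\sum_{i\in I}f_{k-1}(\Phi_\br{i},m),\\
\label{eq:ridge}
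n\,f_n(\Phi,m)&=(m+1)\,f_{n-1}(\Phi,m).
\end{align}
\end{proposition}

\begin{proof}
If $m=0$, the complex is a simplex and $f_k=\binom nk$. Let $m\ge1$.
The left side of~\eqref{eq:recur} is the sum, over all vertices, of the
number of $k$-element faces containing that vertex. By
Theorem~\ref{th:structure}, this number is constant on $R_m$-orbits and
equals $f_{k-1}(\Phi_\br{i},m)$ at~$-\alpha_i$. Part~(i) of that
theorem now gives~\eqref{eq:recur}.

Applying Theorem~\ref{th:structure} one vertex at a time, we see that
the link of an $(n-1)$-element face is isomorphic to $\Delta^m(A_1)$.
This complex has $m+1$ vertices, whence~\eqref{eq:ridge}.
\end{proof}

A \emph{flat} is an intersection of hyperplanes $\alpha^\perp$,
$\alpha\in\Phi$; this includes $V$ and~$0$. The letters $L,U,X,Y,Z$
will always denote flats. Let $\mu$ be the M\"obius function of the
lattice of flats under reverse inclusion, and let $W_Y$ be the
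reflection group of the root system $\Phi_Y=\Phi\cap Y^\perp$. Put
\[
\chi_Y(t)=\sum_{U\subseteq Y}\mu(Y,U)\,t^{\dim U},
\qquad
g_k(t)=\frac1{|W|}\sum_{\dim Y=k}|W_Y|\,\chi_Y(t).
\]

\begin{theorem}[{cf.\ \cite{DJV1,DJV2}}]
\label{th:uniform}
For irreducible $\Phi$ and $m\ge0$, we have
\[
f_k(\Phi,m)=(-1)^k\,g_k(-mh-1).
\]
\end{theorem}

To state the explicit formulas, assign a \emph{level} to each exponent
of~$\Phi$. In types $A_n$ and~$B_n$, the $j$th smallest exponent has
level~$j$. In type~$D_n$, the exponent $1$ has level~$1$, the exponent
$2j-3$ has level $j$ for $3\le j\le n$, and the remaining exponent
$n-1$ has level~$n-1$. The other types are in
Table~\ref{table:levels}. Type $C_n$ has the same complex as~$B_n$, and
$G_2=I_2(6)$.

\begin{theorem}[{\cite[Theorem~8.5]{FR}}]
\label{th:main}
Let $\Phi$ be irreducible, with exponents $e_1,\dots,e_n$. For $m\ge0$
and $0\le k\le n$,
\begin{equation}
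\label{eq:main}
f_k(\Phi,m)=c_f(\Phi,k,m)\binom nk
\prod_{\operatorname{level}(e_i)\le k}\frac{mh+e_i+1}{e_i+1}.
\end{equation}
Here $c_f(\Phi,k,m)=1$, except for the entries of
Table~\ref{table:factors} and for
\[
c_f(D_n,k,m)=1+\frac{n(n-1)+k(k-1)}{kn}\,m\qquad(2\le k\le n-2).
\]
In the classical types, this reads
\begin{align}
\label{eq:A}
f_k(A_n,m)&=\frac1{k+1}\binom nk\binom{(n+1)m+k+1}{k},\\
\label{eq:B}
f_k(B_n,m)&=\binom nk\binom{nm+k}{k},\\
\label{eq:D}
f_k(D_n,m)&=\binom nk\binom{(n-1)m+k}{k}
+\binom{n-2}{k-2}\binom{(n-1)m+k-1}{k}.
\end{align}
\end{theorem}

\begin{table}[ht]
\begin{tabular}{|c|c|l|l|}
\hline
type & $h$ & exponents & respective levels\\ \hline
$E_6$ & $12$ & $1,4,5,7,8,11$ & $1,3,4,5,5,6$\\
$E_7$ & $18$ & $1,5,7,9,11,13,17$ & $1,3,4,5,6,6,7$\\
$E_8$ & $30$ & $1,7,11,13,17,19,23,29$ & $1,3,5,5,6,7,7,8$\\
$F_4$ & $12$ & $1,5,7,11$ & $1,3,3,4$\\
$H_3$ & $10$ & $1,5,9$ & $1,2,3$\\
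$H_4$ & $30$ & $1,11,19,29$ & $1,3,3,4$\\
$I_2(a)$ & $a$ & $1,a-1$ & $1,2$\\ \hline
\end{tabular}
\medskip
\caption{Exponents and their levels}
\label{table:levels}
\end{table}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$k$ & $E_6$ & $E_7$ & $E_8$ & $F_4$ & $H_4$\\ \hline
$2$ & $1+\frac{14}5m$ & $1+\frac72m$ & $1+\frac{35}8m$
 & $1+\frac{13}6m$ & $1+\frac{31}{12}m$\\
$3$ & $1+\frac94m$ & $1+\frac{27}{10}m$ & $1+\frac{45}{14}m$ & &\\
$4$ & $1+\frac53m$ & $1+\frac{21}{10}m$
 & $1+\frac{179}{35}m+\frac{46}7m^2$ & &\\
$5$ & & $1+\frac{23}{14}m$ & $1+2m$ & &\\
$6$ & & & $1+\frac{13}8m$ & &\\ \hline
\end{tabular}
\medskip
\caption{The exceptional factors $c_f(\Phi,k,m)$ different from $1$}
\label{table:factors}
\end{table}

\section{Proof of Theorem~\ref{th:uniform}}
\label{sec:proof-uniform}

We treat $m$ as a variable, and write $\alpha_U$ for the orthogonal
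projection of $\alpha$ to~$U$.

Fix a flat~$X$. Let $\Phi_1,\Phi_2,\dots$ be the irreducible components
of~$\Phi_X$, with spans $V_j$ and Coxeter numbers~$h_j$. The flats
$U\supseteq X$ are the orthogonal sums $X\oplus\bigoplus_jU_j$, where
$U_j\subseteq V_j$ is a flat of~$\Phi_j$. The M\"obius function is
multiplicative with respect to this \emph{decomposition at~$X$}.

The quadratic form $\sum_{\alpha\in\Phi_j,\,\alpha>0}(\alpha,x)^2$ on
$V_j$ is invariant under an irreducible group, so it is a multiple
of~$|x|^2$. Its trace is $h_j\dim V_j$ by Lemma~\ref{lem:orbits}, so it
equals $h_j|x|^2$. Summing over an orthonormal basis of $U_j$ gives
\begin{equation}
\label{eq:trace}
\sum_{\alpha\in\Phi_j,\ \alpha>0}|\alpha_U|^2=h_j\dim U_j .
\end{equation}
This classical identity is also the starting point of~\cite{CD}.

Put $t_j=-mh_j-1$. For flats containing~$X$, define
\[
D_X(U)=\prod_jt_j^{\dim U_j},\qquad
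q(Y,X)=\sum_{X\subseteq U\subseteq Y}\mu(Y,U)\,D_X(U)
=\prod_j\chi_{Y_j}(t_j).
\]
If $\alpha\in\Phi_j$ and $U\not\subseteq\alpha^\perp$, then M\"obius
inversion gives
\begin{equation}
\label{eq:inversion}
\sum_{X\subseteq Z\subseteq U\cap\alpha^\perp}q(Z,X)
=D_X(U\cap\alpha^\perp)=D_X(U)/t_j .
\end{equation}

In the next three statements, $\Phi$ is irreducible and $t=-mh-1$, so
that $q(Y,0)=\chi_Y(t)$. Our goal is the following counterpart
of~\eqref{eq:recur}.

\begin{proposition}
\label{prop:lines}
For every flat $Y$,
\begin{equation}
\label{eq:lines}
\dim Y\cdot\frac{\chi_Y(t)}{t-1}
=\sum_{L\subseteq Y,\ \dim L=1}q(Y,L).
\end{equation}
\end{proposition}

Both sides will satisfy a system of differential equations with the
coefficients
\[
S(Y,Z)=\sum_{Z\subseteq U\subseteq Y}\mu(Y,U)
\sum_{\alpha\in\Phi_Z,\ \alpha>0}|\alpha_U|^2 .
\]
Note that $S(Y,Y)=0$.

\begin{lemma}
\label{lem:derivative}
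For $X\subseteq Y$, we have
$\displaystyle\sum_{X\subseteq Z\subseteq Y}S(Y,Z)\,q(Z,X)
=-\frac{d}{dm}\,q(Y,X)$.
\end{lemma}

\begin{proof}
Insert the definition of $S$ and sum over $Z$ first. By
\eqref{eq:inversion} and~\eqref{eq:trace}, the left side equals
\[
\sum_{X\subseteq U\subseteq Y}\mu(Y,U)\sum_j h_j\dim U_j\,
\frac{D_X(U)}{t_j}.
\]
The inner sum is $-\frac{d}{dm}D_X(U)$.
\end{proof}

\begin{lemma}
\label{lem:weighted}
If $\dim Y=k$, then
$\displaystyle\sum_{Z\subseteq Y}(k-\dim Z)\,S(Y,Z)\,\chi_Z(t)
=kh\,\frac{\chi_Y(t)}{t-1}$.
\end{lemma}

\begin{proof}
Fix $Z\subseteq Y$, use the decomposition at~$Z$, and set
\[
b_j=\sum_{Z\subseteq U\subseteq Y}\mu(Y,U)\dim U_j,\qquad
b(Y,Z)=\sum_jb_j .
\]
(Up to sign, $b(Y,Z)$ is Crapo's beta invariant, which was brought into
this subject in~\cite{Do}.) If $i\ne j$ and $Y_i\ne0$, then $b_j$ has
the factor $\sum_{U_i\subseteq Y_i}\mu(Y_i,U_i)=0$. Thus
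$b_j\dim Y_i=0$ for $i\ne j$, and so
\[
\Bigl(\sum_i\dim Y_i\Bigr)\Bigl(\sum_jh_jb_j\Bigr)
=\Bigl(\sum_ih_i\dim Y_i\Bigr)\Bigl(\sum_jb_j\Bigr).
\]
By~\eqref{eq:trace}, this says that
\begin{equation}
\label{eq:swap}
(k-\dim Z)\,S(Y,Z)
=b(Y,Z)\sum_{\alpha\in\Phi_Z,\ \alpha>0}|\alpha_Y|^2 .
\end{equation}

Let $\alpha$ be a root with $\alpha_Y\ne0$. By Weisner's theorem
\cite[Corollary~3.9.3]{EC1}, the sum of $\mu(Y,U)$ over all
$U\subseteq Y$ with a prescribed intersection $U\cap\alpha^\perp$ is
zero. Hence for $Z\subseteq Y\cap\alpha^\perp$ and any
function~$\varphi$,
\[
\sum_{Z\subseteq U\subseteq Y}\mu(Y,U)\,\varphi(U)
=\sum_{Z\subseteq U\subseteq Y}\mu(Y,U)
\bigl(\varphi(U)-\varphi(U\cap\alpha^\perp)\bigr).
\]
Taking first $\varphi(U)=\dim U-\dim Z$, and then $Z=0$ and
$\varphi(U)=t^{\dim U}$, we get
\begin{equation}
\label{eq:weisner}
b(Y,Z)=\sum_{\substack{Z\subseteq U\subseteq Y\\
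U\not\subseteq\alpha^\perp}}\mu(Y,U),
\qquad
\frac{\chi_Y(t)}{t-1}=\sum_{\substack{U\subseteq Y\\
U\not\subseteq\alpha^\perp}}\mu(Y,U)\,t^{\dim U-1}.
\end{equation}
By \eqref{eq:swap} and the first of these formulas, the sum in the
lemma equals
\[
\sum_{\alpha>0}|\alpha_Y|^2
\sum_{\substack{U\subseteq Y\\ U\not\subseteq\alpha^\perp}}\mu(Y,U)
\sum_{Z\subseteq U\cap\alpha^\perp}\chi_Z(t).
\]
The innermost sum is $t^{\dim U-1}$ by~\eqref{eq:inversion}. The sum
over $U$ is then $\chi_Y(t)/(t-1)$ by~\eqref{eq:weisner}, and
$\sum_{\alpha>0}|\alpha_Y|^2=kh$ by~\eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lines}]
Consider the system
\[
-\frac{d}{dm}\,u(Y)=\sum_{Z\subsetneq Y}S(Y,Z)\,u(Z).
\]
The right side of~\eqref{eq:lines} is a solution, by
Lemma~\ref{lem:derivative} with $X=L$. So is the left side: for
$k=\dim Y$, Lemma~\ref{lem:derivative} with $X=0$ and
Lemma~\ref{lem:weighted} give
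\[
\sum_{Z\subsetneq Y}S(Y,Z)\,\dim Z\,\frac{\chi_Z(t)}{t-1}
=\frac{kh\,\chi_Y'(t)}{t-1}-\frac{kh\,\chi_Y(t)}{(t-1)^2}
=-\frac{d}{dm}\,\frac{k\,\chi_Y(t)}{t-1}.
\]
Both sides of~\eqref{eq:lines} vanish for $Y=0$. By induction on~$k$,
their difference is independent of~$m$, and it remains to compare them
at $m=0$.

There all $t_j$ equal $-1$. By Zaslavsky's theorem
\cite[Section~3.11]{EC1}, we have
$q(Y,X)=(-1)^{k-\dim X}r(Y,X)$, where $r(Y,X)$ is the number of regions
into which $Y$ is cut by the hyperplanes $\alpha^\perp$ that contain
$X$ but not~$Y$. So \eqref{eq:lines} becomes
\[
k\,r(Y,0)=2\sum_L r(Y,L).
\]
The regions counted by $r(Y,0)$ are cones of the Coxeter fan, so each
is simplicial and has $k$ edges. Each of the two rays of a line
$L\subseteq Y$ is an edge of exactly $r(Y,L)$ of them, as one sees in a
neighborhood of a point of that ray. Thus both sides count the regions
with a marked edge.
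\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uniform}]
For any finite root system~$\Phi$, put
\[
F_k(\Phi)=\frac{(-1)^k}{|W|}\sum_{\dim Y=k}|W_Y|\,q(Y,0).
\]
We show that $f_k(\Phi,m)=F_k(\Phi)$ by induction on the rank. Both
equal $1$ for $k=0$. Both $\sum_kf_kx^k$ and $\sum_kF_kx^k$ are
multiplicative over irreducible components, so let $\Phi$ be
irreducible and $k\ge1$. Multiply \eqref{eq:lines} by
$(-1)^k(t-1)|W_Y|/|W|$ and sum over the flats of dimension~$k$. Since
$t-1=-(mh+2)$, and the flats containing $L$ correspond to the flats
of~$\Phi_L$, we obtain
\[
k\,F_k(\Phi)=(mh+2)\sum_{\dim L=1}\frac{|W_L|}{|W|}\,F_{k-1}(\Phi_L)
=\frac{mh+2}{2}\sum_{i\in I}F_{k-1}(\Phi_\br{i}).
\]
The second equality holds because each line $L$ has two rays, each with
stabilizer~$W_L$, and the $n$ edges of the fundamental chamber
represent the $W$-orbits of rays. This is the
recurrence~\eqref{eq:recur}.
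\end{proof}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof-main}

We evaluate $g_k$ by counting points in an alcove. The method is due to
M.~Haiman~\cite{Ha} and E.~Sommers~\cite{So}; C.~A.~Athanasiadis
\cite{Ath} used it to compute generalized Narayana numbers.

Let $\Phi$ be irreducible and crystallographic, with its usual root
lengths and $I=\{1,\dots,n\}$. Write the highest root as
$\theta=\sum_ia_i\alpha_i$, and put $a_0=1$. We call $a_0,\dots,a_n$
the \emph{marks}. The index $\nu$ of the coroot lattice $\check Q$ in
the coweight lattice $\check P$ is the number of marks equal to~$1$.

\begin{lemma}
\label{lem:alcove}
If $p\ge1$ is coprime to all the marks, then $\nu\,g_k(p)$ is the
number of solutions of
\begin{equation}
\label{eq:linear}
a_0x_0+a_1x_1+\cdots+a_nx_n=p
\end{equation}
in nonnegative integers of which exactly $k+1$ are nonzero.
\end{lemma}

\begin{proof}
The solutions with a given support have generating function
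$\prod z^{a_i}/(1-z^{a_i})$, the product being over the support. So for
$p\ge1$, their number is a polynomial in $p$ on each residue class
modulo $\operatorname{lcm}(a_i)$. By Dirichlet's theorem, it is enough
to treat large primes~$p$.

For such~$p$, reduction modulo $p$ preserves the rank of every set of
roots. The roots vanishing on a vector $v\in\check P/p\check P$
therefore form a subsystem~$\Phi_Y$. By M\"obius inversion, each $Y$
arises from $\chi_Y(p)$ vectors~$v$, hence from $\nu\chi_Y(p)$ points
$x=v/p$ of the $W$-set $\frac1p\check P/\check Q$.

The affine Weyl group $W\ltimes\check Q$ has the closed fundamental
alcove as a strict fundamental domain, and the stabilizer of a point of
this alcove is generated by the reflections in the walls through it
\cite[Section~4.8]{Hu}. In particular, all point stabilizers are
generated by reflections, so the class of $x$ has stabilizer $W_Y$
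in~$W$. Thus $\nu\,g_k(p)$ is the number of $W$-orbits with
$\dim Y=k$. Represent each orbit by its point $x$ in the alcove, and
set $x_0=p-p(\theta,x)$ and $x_i=p(\alpha_i,x)$. This is a bijection
onto the nonnegative integer solutions of~\eqref{eq:linear}, under
which the rank $n-\dim Y$ of the stabilizer is the number of zero
coordinates.
\end{proof}

In the classical types, we combine Lemma~\ref{lem:alcove} with
Theorem~\ref{th:uniform} and the identity
$(-1)^k\binom{-x-1}{k}=\binom{x+k}{k}$.

\begin{proof}[Type $A_n$]
All marks equal~$1$, so
$g_k(p)=\frac1{n+1}\binom{n+1}{k+1}\binom{p-1}{k}$. Setting
$p=-m(n+1)-1$ gives~\eqref{eq:A}, which is \eqref{eq:main} with the
exponents $1,\dots,k$.
\end{proof}

\begin{proof}[Type $B_n$]
Two marks equal $1$ and the others equal~$2$. Let $p=2r+1$. Exactly one
of the two variables of mark $1$ is odd, and the choice of this
variable cancels $\nu=2$. Subtract $1$ from it and halve the equation.
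We get $n+1$ variables with sum~$r$, of which the first is unrestricted
and exactly $k$ of the others are nonzero. So
$g_k(2r+1)=\binom nk\binom rk$. Setting $r=-nm-1$ gives~\eqref{eq:B},
which is \eqref{eq:main} with the exponents $1,3,\dots,2k-1$.
\end{proof}

\begin{proof}[Type $D_n$]
Four marks equal $1$ and the others equal~$2$. For $p=2r+1$, either one
or three variables of mark $1$ are odd, and in each case they can be
chosen in $\nu=4$ ways. The first case is counted as in type~$B_n$. In
the second, halving leaves $n+1$ variables with sum $r-1$, of which
three are unrestricted and exactly $k-2$ of the others are nonzero. So
\[
g_k(2r+1)=\binom nk\binom rk+\binom{n-2}{k-2}\binom{r+1}{k}.
\]
Setting $r=-(n-1)m-1$ gives~\eqref{eq:D}. For $k\ge1$, the right side
of~\eqref{eq:D} factors as
\[
\Bigl(1+\frac{n(n-1)+k(k-1)}{kn}\,m\Bigr)\binom nk
\prod_{j=1}^{k-1}\frac{mh+2j}{2j},\qquad h=2n-2.
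\]
The first factor is $(mh+2)/2$ for $k=1$, and $(mh+n)/n$ for
$k\in\{n-1,n\}$. This proves~\eqref{eq:main}.
\end{proof}

\begin{proof}[Other types, $k\in\{0,1,2,n-1,n\}$]
We have $f_0=1$ and $f_1=n(mh+2)/2$. The classical formulas
$\chi_V(t)=\prod_i(t-e_i)$ and $|W|=\prod_i(e_i+1)$ (see
\cite[Chapter~6]{OT} and \cite[Chapter~3]{Hu}) turn
Theorem~\ref{th:uniform} into
\[
f_n(\Phi,m)=\prod_i\frac{mh+e_i+1}{e_i+1}.
\]
The only exponent of level $n$ is $h-1$, and its factor is $m+1$, so
\eqref{eq:ridge} settles $k=n-1$. This finishes types $I_2(a)$
and~$H_3$.

For $k=2$, the recurrence~\eqref{eq:recur} gives
\[
f_2(\Phi,m)=\Bigl(1+\frac{\sigma m}{n(n-1)}\Bigr)\binom n2\frac{mh+2}{2},
\qquad \sigma=\sum_{i\in I}|(\Phi_\br{i})_{>0}|.
\]
Deleting the nodes of each diagram in turn, we find
\[
\begin{array}{ll}
E_6: & \sigma=20+11+7+11+20+15=84,\\
E_7: & \sigma=36+21+13+10+16+30+21=147,\\
E_8: & \sigma=63+37+23+16+14+22+42+28=245,\\
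F_4: & \sigma=9+4+4+9=26,\\
H_4: & \sigma=15+6+4+6=31.
\end{array}
\]
This yields the first row of Table~\ref{table:factors}, and finishes
types $F_4$ and~$H_4$.
\end{proof}

\begin{proof}[Types $E_6$, $E_7$, $E_8$, with $3\le k\le n-2$]
Let $G_k(t)$ be $(-1)^k$ times the right side of~\eqref{eq:main} at
$m=-(t+1)/h$. We must show that $g_k=G_k$. Both polynomials have degree
at most~$k$, and they agree at $t=-1$ because
$f_k(\Phi,0)=\binom nk$. So it suffices to compare them at the first
$k$ positive integers $p$ coprime to the marks. The data are:
\[
\begin{array}{llll}
E_6: & \text{marks }1,1,1,2,2,2,3; & \nu=3; & p=1,5,7,11;\\
E_7: & \text{marks }1,1,2,2,2,3,3,4; & \nu=2; & p=1,5,7,11,13;\\
E_8: & \text{marks }1,2,2,3,3,4,4,5,6; & \nu=1; & p=1,7,11,13,17,19.
\end{array}
\]
If $p$ is less than the sum of the $k+1$ smallest marks, then
$g_k(p)=0$ by Lemma~\ref{lem:alcove}. Table~\ref{table:levels} shows
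that each such $p$ is an exponent of level at most~$k$, so $G_k(p)=0$
as well.

Thirteen values remain, and Table~\ref{table:counts} accounts for all
solutions of~\eqref{eq:linear} in each case. A word in that table lists
the marks of the nonzero variables. It is followed by $(u\cdot v)$,
where $u$ is the number of supports with these marks and $v$ is the
number of solutions with a given such support; we omit $v$ when it
is~$1$. For instance, the entry $1112\,(3\cdot7)$ records three
supports, each giving the seven positive solutions of $x+y+z+2w=7$.
The last column is the total divided by~$\nu$. In every row,
substitution in~\eqref{eq:main} gives the same number for~$G_k(p)$.
\end{proof}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|p{4.1in}|c|}
\hline
type & $k$ & $p$ & solutions & $g_k(p)$\\ \hline
$E_6$ & 3 & 5 & \ct{1112}{3} & 1\\
& 3 & 7 & \raggedright \ct{1112}{3\cdot7}, \ct{1113}{1\cdot3},
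 \ct{1122}{9\cdot2}, \ct{1123}{9}, \ct{1222}{3} & 18\\
& 4 & 7 & \ct{11122}{3} & 1\\
& 4 & 11 & \raggedright \ct{11122}{3\cdot30}, \ct{11123}{3\cdot14},
 \ct{11222}{3\cdot10}, \ct{11223}{9\cdot5}, \ct{12223}{3} & 70\\ \hline
$E_7$ & 3 & 7 & \ct{1122}{3\cdot2}, \ct{1123}{6}, \ct{1222}{2} & 7\\
& 4 & 11 & \raggedright \ct{11222}{1\cdot10}, \ct{11223}{6\cdot5},
 \ct{11224}{3\cdot2}, \ct{11233}{3\cdot2}, \ct{12223}{4},
 \ct{11234}{6}, \ct{12224}{2}, \ct{12233}{6} & 35\\
& 5 & 11 & \ct{112223}{2} & 1\\
& 5 & 13 & \raggedright \ct{112223}{2\cdot6}, \ct{112224}{1\cdot2},
 \ct{112233}{3\cdot2}, \ct{112234}{6}, \ct{122233}{2} & 14\\ \hline
$E_8$ & 3 & 11 & \raggedright \ct{1223}{2\cdot4}, \ct{1224}{2\cdot3},
 \ct{1233}{2\cdot2}, \ct{1225}{1}, \ct{1234}{8}, \ct{1226}{1},
 \ct{1235}{4}, \ct{1244}{2}, \ct{1334}{2}, \ct{2234}{4} & 40\\
& 4 & 11 & \ct{12233}{1} & 1\\
& 4 & 13 & \raggedright \ct{12233}{1\cdot3}, \ct{12234}{4},
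 \ct{12235}{2}, \ct{12244}{1}, \ct{12334}{4} & 14\\
& 5 & 17 & \raggedright \ct{122334}{2\cdot3}, \ct{122335}{1},
 \ct{122344}{2}, \ct{122336}{1}, \ct{122345}{4}, \ct{123344}{2} & 16\\
& 6 & 19 & \ct{1223344}{1} & 1\\ \hline
\end{tabular}
\medskip
\caption{Solutions of \eqref{eq:linear} with $k+1$ nonzero variables}
\label{table:counts}
\end{table}

\begin{example}[$E_8$, $k=4$]
This is the case with a quadratic factor. Since $g_4(1)=g_4(7)=0$, we
can write
\[
g_4(t)=70\cdot\frac{t-1}{2}\cdot\frac{t-7}{8}\cdot C(m),
\qquad m=-\frac{t+1}{30},
\]
with $\deg C\le2$. The values $g_4(-1)=70$, $g_4(11)=1$, and
$g_4(13)=14$ give $C(0)=1$, $C(-\frac25)=\frac1{175}$, and
$C(-\frac7{15})=\frac2{45}$. Hence
$C(m)=1+\frac{179}{35}m+\frac{46}{7}m^2$.
\end{example}

\end{document}
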